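\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\oZ}{\mathbb Z}
\newcommand{\oQ}{\mathbb Q}
\newcommand{\oR}{\mathbb R}
\newcommand{\oC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\ee}{\mathbf e}
\newcommand{\hC}{\mathscr C}
\newcommand{\hM}{\mathscr M}
\newcommand{\hJ}{\mathscr J}
\newcommand{\T}{\mathsf T}
\newcommand{\dd}{\partial}
\newcommand{\bref}[1]{\textbf{\textup{\ref{#1}}}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}

\begin{document}

\title[Higher string functions at rational level]{Higher string functions of affine Lie algebras at rational level: modular transformations and depth}
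\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semikhatov found the modular transformations of the first two higher string functions of $\widehat{s\ell}(2)$ at positive integer level. We find the modular transformations of higher string functions of all orders, for every untwisted affine Lie algebra and every nonzero rational level $k>-h^\vee$. The string functions of admissible modules occur at order zero. The transcendental function $\Phi$ of the $\widehat{s\ell}(2)$ formulas is replaced with iterated integrals of unary theta functions. These give a modular completion, of mock type for $k>0$ and of false type for $k<0$, and we prove that the depth of the completed generating function is exactly the rank. For $\widehat{s\ell}(2)$, we also give one closed formula in terms of $\Phi$ that covers all orders and all positive rational levels.
\end{abstract}

\maketitle
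\tableofcontents

\section{Introduction}
String functions of integrable modules over an affine Lie algebra are modular forms~\cite{KP}, because the characters are holomorphic theta functions of the Cartan variables. In logarithmic models and at fractional level, the characters have poles and may contain derivatives of theta functions, and this argument fails. Semikhatov~\cite{S} studied the resulting \emph{higher string functions}
\begin{equation}\label{Cd}
\hC^{(d)}_{n,r}=\frac{q^{-\frac{n^2}{4k}}}{\eta^2}\sum_{a\in\oZ}\sum_{j\geq1}(-1)^{j+1}
\Bigl(a-\frac n{2k}\Bigr)^{d}
\Bigl(q^{\frac12j(j-n+2ap+r)+\frac{(2ap+r)^2}{4p}}-(r\mapsto-r)\Bigr)
\end{equation}
of $\widehat{s\ell}(2)_k$, where $k=p-2$ is a positive integer and $n-r$ is odd. He found the $S$-transformations of $\mathscr B_{n,r}=\hC^{(1)}_{n,r}$ and $\mathscr A_{n,r}=\hC^{(2)}_{n,r}$. They involve the Mordell-type integral
\begin{equation}\label{Phi}
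\Phi(\tau,\zeta)=-\frac{i}{2\sqrt{-i\tau}}-\frac12\int_{\oR}dx\,e^{-\pi x^2}\,
\frac{\sinh\bigl(\pi x\sqrt{-i\tau}\,(1+2\zeta/\tau)\bigr)}{\sinh\bigl(\pi x\sqrt{-i\tau}\bigr)}
\end{equation}
of~\cite{STT}, multiplied by characters of the $(p,1)$ logarithmic model.

This result is restricted in the order, the level, and the algebra. We remove the three restrictions: the order is arbitrary, $s\ell(2)$ becomes any simple Lie algebra $\g$, and $k$ is any rational number for which the functions are defined, that is, $k>-h^\vee$ and $k\neq0$. The transformation law then contains iterated integrals of length up to the rank of $\g$, and we show that this length cannot be reduced.

\subsection{Background}
Already at order zero, the problem includes the string functions of the admissible modules of Kac and Wakimoto~\cite{KW}. Borozenets and Mortenson~\cite{BM2} describe their modular properties as a largely open problem, and expect mock modularity at positive level and false modularity at negative level. For $\widehat{s\ell}(2)$, they obtained the $S$-transformation at $k=\frac12$, false theta expansions at negative level~\cite{BM1}, and a polar-finite decomposition at positive level~\cite{BM2}; see also \cite{SW,ACR,KM}. In rank two, generic parafermion characters of types $A_2$ and $B_2$ were treated in~\cite{BKMN1}. Nonadmissible levels combined with derivatives of theta functions occur for the Feigin--Tipunin extensions of $\widehat{s\ell}(2)$~\cite{CNS}. We know of no earlier transformation law in general rank beyond the integrable case.

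String functions are Fourier coefficients of meromorphic Jacobi forms. In \emph{one} elliptic variable, such coefficients are understood through \cite{Z,DMZ,O} for positive index and \cite{BRZ} for negative index. Thus the contribution here for $\widehat{s\ell}(2)$ is the closed formula, rather than the existence of a completion. In several variables, completions are known for indefinite and false theta series~\cite{ABMP,BKMN2} and for Appell functions with linearly independent denominators~\cite{CM}, where they are also written as iterated integrals.

We use several ideas from this literature. The choice of the Fourier contour is that of~\cite{DMZ}, and the second modular variable $w$ is taken from~\cite{BN}. Completions appear as integrals over a torus in~\cite{GMN}. At index zero, Li and Zhou~\cite{LZ} related regularized integrals to $A$-cycle integrals and derived anomaly equations from residues.

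\subsection{Technical issues}
The derivation in~\cite{S} decomposes each character into theta functions, Appell functions, and their derivatives. Two changes are needed to go further.

First, all orders are collected in a generating function by shifting the argument of the numerator of the character by a variable $\xi$. This restores quasiperiodicity.

Second, in rank $\ell\geq2$, more than $\ell$ polar hyperplanes pass through one point. The residue on one of them has multiple poles, and the character is in general not locally integrable. We therefore do not decompose it. Instead, we pair it with a theta function of $w$ by a regularized integral. The regularization is holomorphic in $\tau$ and $w$ and modular covariant. It gives the Fourier coefficient as $w\to\infty$, and its $w$-derivative is an integral of the same kind in rank $\ell-1$.

\subsection{Results}
\subsubsection{Notation}
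We write $\ee(x)=e^{2i\pi x}$ and $q=\ee(\tau)$, with $\Im\tau>0$, and take principal branches of all roots. Let $\g$ be a simple Lie algebra of rank $\ell$, with positive roots $\Delta_+$, Weyl vector $\rho$, and root and coroot lattices $Q\supset Q^\vee$. These lie in a Euclidean space $V$ in which long roots have square $2$. A star denotes the dual lattice. We fix a rational level,
\[
k=\frac Nu\neq0,\qquad \kappa=k+h^\vee=\frac pu>0,\qquad \varepsilon=\sgn k,
\]
with the fractions in lowest terms and $u\geq1$. We also fix a finite-index sublattice $L\subset Q^\vee$ such that $kL\subset Q$ and $ka^2\in2\oZ$ for $a\in L$; for example, $L=uQ^\vee$. Vectors in $\oQ L$ are called rational. Points of $V_\oC$ are written as $z=x+\tau y$ with $x,y\in V$.

\subsubsection{Higher string functions}
For $\lambda\in L^*$ and $\xi\in V_\oC$, let
\[
\phi_\lambda(z)=\frac{\theta_\lambda(\tau,z+\xi/\kappa)}{R(\tau,z)},\qquad
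\theta_\lambda(\tau,z)=\sum_{\nu\in\lambda+\kappa L}q^{\frac{\nu^2}{2\kappa}}\ee(\nu\cdot z),
\]
where $R$ is the Weyl--Kac denominator~\eqref{R}. For $y$ in the alcove $\mathsf F=\{-1<\alpha\cdot y<0,\ \alpha\in\Delta_+\}$, we have
\[
1/R=q^{-\frac{\dim\g}{24}}\sum_{\beta\in Q}\sum_{n\geq0}\mathscr P(\beta,n)\,q^n\,\ee\bigl(-(\rho+\beta)\cdot z\bigr),
\]
with $\mathscr P$ the affine Kostant partition function, extended by zero to $\beta\notin Q$. The \emph{higher string functions of order $d$} are the Taylor coefficients of degree $d$ in $\xi$ of
\begin{equation}\label{c}
c_{\lambda,\mu}(\tau,\xi)=\sum_{\nu\in\lambda+\kappa L}\sum_{n\geq0}\mathscr P(\nu-\rho-\mu,n)\,
\ee\Bigl(\bigl(\tfrac\nu\kappa-\tfrac\mu k\bigr)\cdot\xi\Bigr)\,
q^{n+\frac{\nu^2}{2\kappa}-\frac{\mu^2}{2k}-\frac{\dim\g}{24}},
\end{equation}
where $\lambda,\mu\in L^*$. For sufficiently small $L$, every admissible character is a signed sum of the $\theta_\lambda/R$~\cite{KW}. Its string functions are the same signed sums of the $c_{\lambda,\mu}(\tau,0)$.

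\subsubsection{The $\widehat{s\ell}(2)$ case}\label{sec:sl2}
Here we take $L=uQ^\vee$ and use scalar variables. For $r,n\in\frac1u\oZ$, let $\theta_r(\tau,z)=\sum_{b\in r+2p\oZ}q^{b^2/4\kappa}\ee(bz/2)$ and
\[
E_{n,r}(\tau,\xi)=\frac{q^{-\frac{n^2}{4k}}}{\eta^2}\sum_{b\in r+2p\oZ}\,\sum_{j\geq1}(-1)^{j+1}
\ee\Bigl(\bigl(\tfrac b{2\kappa}-\tfrac n{2k}\bigr)\xi\Bigr)\,q^{\frac12j(j-n+b)+\frac{b^2}{4\kappa}}
\]
if $n-r$ is an odd integer, with $E_{n,r}=0$ otherwise. This is $\eta\,c_{-r\alpha/2,-n\alpha/2}(\tau,-\xi\alpha/2)$. For integer $k$, the functions~\eqref{Cd} are generated by
\begin{equation}\label{gen}
\sum_{d\geq0}\frac{(2i\pi\xi)^d}{d!}\,\hC^{(d)}_{n,r}
=\ee\bigl(-\tfrac{r\xi}{2p}\bigr)E_{n,r}(\tau,\xi)-(r\mapsto-r).
\end{equation}

\begin{thm}\label{thm:sl2}
Let $k>0$ be rational, and let $m,r\in\frac1u\oZ$ with $m-r$ an odd integer. Set
\[
\mathsf E_{m,r}(\tau,\xi)=E_{m,r}(\tau,\xi)+\frac{e^{\frac{i\pi\xi^2}{2k\tau}}}{\eta(\tau)^2}
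\sum_{a=0}^{2u-1}(-1)^a\theta_{r-a\kappa}\bigl(\tau,\tfrac\xi\kappa\bigr)\,
\Phi\bigl(2ku^2\tau,\,u\xi+u(m-ak)\tau\bigr).
\]
Then, with $n$ and $r'$ ranging over $\frac1u\oZ$,
\[
\mathsf E_{m,r}\bigl(-\tfrac1\tau,\tfrac\xi\tau\bigr)=-\frac{i\,e^{-\frac{i\pi\xi^2}{k\kappa\tau}}}{\sqrt{Np}}
\sum_{0\leq n<k}\ \sum_{0\leq r'<2p}e^{i\pi(\frac{mn}k+\frac{rr'}\kappa)}\,E_{-n,r'}(\tau,-\xi).
\]
\end{thm}

For $u=1$, form the combination~\eqref{gen} of the $\mathsf E_{m,\pm r}$. Its $d=1$ coefficient is the $\Phi$-modified function $\mathsf B_{m,r}$ of~\cite{S}, apart from an elementary term included there, and its $d=2$ coefficient is $\mathsf A_{m,r}$. The two main theorems of~\cite{S} thus correspond to two Taylor coefficients of this formula.

\subsubsection{Constant terms and principal parts}\label{sec:parts}
We return to general $\g$. For $a\in V$, let
\[
(\T_a\phi)(z)=\ee\bigl(\tfrac k2a^2\tau+a\cdot(kz+\xi)\bigr)\phi(z+\tau a),
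\qquad\text{so that}\quad \T_a\T_b=\T_{a+b}.
\]
For a rational subspace $V'\subset V$, let $\hM(V')$ consist of the meromorphic functions $\phi$ on $V'_\oC$ with two properties:
\begin{itemize}
\item[--] $\phi(z+a)=\phi(z)=(\T_a\phi)(z)$ for all $a$ in some finite-index sublattice of $L\cap V'$ (the \emph{periods});
\item[--] the poles lie on the hyperplanes $\beta\cdot z\in\oZ+\oZ\tau$ for finitely many nonzero rational $\beta\in V'$.
\end{itemize}
In particular, $\T_a\phi_\lambda\in\hM(V)$ for rational $a$.

The mean value $\CT_y\phi$ of $\phi(x+\tau y)$ over $x$ is locally constant in $y$ off the walls $\beta\cdot y\in\oZ$. Let $J(\phi)$ be its average over a small sphere centered at $y=0$, with $J(\phi)=\phi$ if $V'=0$. We set
\[
c^\circ_{\lambda,\mu}(\tau,\xi)=J(\T_{-\mu/k}\phi_\lambda).
\]
This equals $c_{\lambda,\mu}$ if $-\mu/k\in\mathsf F$. In general, by the affine Weyl antisymmetry of $R$, it is the average of $\det(g)\,c_{g^{-1}(\lambda+\kappa\beta),\,g^{-1}(\mu+k\beta)}(\tau,g^{-1}\xi)$ over the alcoves $\beta+g\mathsf F$ whose closure contains $-\mu/k$; here $\beta\in Q^\vee$ and $g$ is in the Weyl group. The difference $c_{\lambda,\mu}-c^\circ_{\lambda,\mu}$ is a finite sum of lower-rank terms, whose transformations are given in~\bref{sec:closing}.

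Let $\gamma\in V'$ be a unit normal to a polar hyperplane of $\phi$, and let $B\gamma$ be a period, $B>0$. For $a\in\oR$ and $z'\perp\gamma$, define $\phi_{\gamma a}(\zeta,z')$ as the principal part at $\zeta=0$ of
\begin{equation}\label{part}
\frac{2i\pi}B\,\ee\bigl(\tfrac k2a^2\tau+kaX\bigr)\sum_{0\leq b<B}\phi\bigl(z'+(b+a\tau+\zeta)\gamma\bigr),
\qquad X=\zeta+\frac{\gamma\cdot\xi}k.
\end{equation}
Only finitely many real $b$ and a discrete set of $a$ contribute, and for these $a\gamma$ and $b\gamma$ are rational. Hence $\phi_{\gamma a}$ is a polynomial in $\zeta^{-1}$ with coefficients in $\hM(V'\cap\gamma^\perp)$, and the construction can be iterated coefficientwise. If $A\gamma$ is a period, then $a\mapsto a+A$ multiplies the $b$th term by $\ee(-kAb)$. So $\phi_{\gamma a}$ depends only on $a$ modulo a suitable $A>0$.

\subsubsection{Iterated $\Phi$ functions}
We introduce a second modular variable $w$ and set
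\[
s=\tau-w,\qquad\sigma=-iks,\qquad\text{assuming}\quad k\Im w<0,\quad\sigma\notin(-\infty,0].
\]
The last condition is automatic for $k>0$. Let
\begin{equation}\label{omega}
\omega_a(w,X)=\frac{\sqrt\sigma}{2s}\Bigl(\frac Xs-a\Bigr)\ee\Bigl(\frac{kX^2}{2s}-\frac k2a^2w\Bigr),
\qquad \varpi_a=\sum_{a'\in a+A\oZ}\omega_{a'},
\end{equation}
and, integrating vertically from $\infty=-i\varepsilon\infty$,
\[
\Phi_{a_1\dots a_j}(w;X_1,\dots,X_j)=\int_\infty^w\!dw_1\,\varpi_{a_1}(w_1,X_1)\cdots
\int_\infty^{w_{j-1}}\!dw_j\,\varpi_{a_j}(w_j,X_j).
\]
For $\phi\in\hM(V')$, we define the finite sum
\begin{equation}\label{Jw}
J_w(\phi)=J(\phi)+\sum_{j=1}^{\dim V'}\sum_{\gamma_1,a_1}\!\cdots\!\sum_{\gamma_j,a_j}
\Res_{\zeta_1,\dots,\zeta_j}\Phi_{a_1\dots a_j}(w;X_1,\dots,X_j)\,J(\phi_{\gamma_1a_1\dots\gamma_ja_j}).
\end{equation}
At the $i$th step, $\gamma_i$ ranges over the unit normals to the polar hyperplanes, one from each pair $\pm\gamma_i$, and $a_i$ is taken modulo the corresponding $A_i$. The residue is the coefficient of $(\zeta_1\cdots\zeta_j)^{-1}$, with $X_i=\zeta_i+\gamma_i\cdot\xi/k$. The \emph{completed} string functions are
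\[
\widehat c_{\lambda,\mu}(\tau,w,\xi)=J_w(\T_{-\mu/k}\phi_\lambda).
\]
They tend to $c^\circ_{\lambda,\mu}$ as $w\to\infty$. Finally, let
\[
\mathsf S_{\lambda\mu}^{\lambda'\mu'}(\tau,\xi)=
\frac{i^{|\Delta_+|}(-i\varepsilon\tau)^{-\ell/2}}{\sqrt{|L^*/\kappa L|\,|L^*/kL|}}\;
\ee\Bigl(\frac{\mu\cdot\mu'}k-\frac{\lambda\cdot\lambda'}\kappa-\frac{h^\vee\xi^2}{2k\kappa\tau}\Bigr).
\]

\begin{thm}\label{thm:main}
For every simple $\g$ and every nonzero rational $k>-h^\vee$, the function $\widehat c_{\lambda,\mu}$ depends only on $(\lambda,\mu)\in L^*/\kappa L\times L^*/kL$, and
\begin{align}
\widehat c_{\lambda,\mu}(\tau+1,w+1,\xi)&=\ee\bigl(\tfrac{\lambda^2}{2\kappa}-\tfrac{\mu^2}{2k}-\tfrac{\dim\g}{24}\bigr)\,\widehat c_{\lambda,\mu}(\tau,w,\xi),\label{T}\\
\widehat c_{\lambda,\mu}\bigl(-\tfrac1\tau,-\tfrac1w,\tfrac\xi\tau\bigr)&=\sum_{\lambda',\mu'}\mathsf S_{\lambda\mu}^{\lambda'\mu'}(\tau,\xi)\,\widehat c_{\lambda',\mu'}(\tau,w,\xi).\label{S}
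\end{align}
The integrals in~\eqref{Jw} converge at $w=0$, and
\begin{equation}\label{S0}
c^\circ_{\lambda,\mu}\bigl(-\tfrac1\tau,\tfrac\xi\tau\bigr)=\sum_{\lambda',\mu'}\mathsf S_{\lambda\mu}^{\lambda'\mu'}(\tau,\xi)\,\widehat c_{\lambda',\mu'}(\tau,0,\xi).
\end{equation}
For $k<0$, we take $\Re\tau\neq0$ and $\Re w=0$ in \eqref{S} and \eqref{S0}; elsewhere, \eqref{S} holds up to the sign of the square root.
\end{thm}

The functions $\widehat c_{\lambda,\mu}(\tau,0,\xi)$ play the role of the $\Phi$-modified string functions. For $k>0$, setting $w=\bar\tau$ and $\xi=0$ gives a nonholomorphic vector-valued modular form of weight $-\ell/2$. For an integrable character, all principal parts vanish and \eqref{S0} is the Kac--Peterson formula.

\subsubsection{Depth}\label{sec:depthdef}
Fix $\tau$ and consider germs of functions of $w$ at the infinite end of a vertical line. Let $K_0$ be the field of convergent Puiseux series in $e^{-\pi\sigma}$, and let $K=K_0(\sqrt\sigma)$. This field contains $\sqrt{\tau-w}$ and all modular and quasimodular forms in $-\varepsilon w$ for congruence subgroups. The \emph{depth} of a germ is the least $j$ such that it is a $K$-linear combination of iterated integrals of at most $j$ elements of $K$. By~\eqref{Jw}, the completed higher string functions have depth at most $\ell$.

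\begin{thm}\label{thm:depth}
Let $\Theta=\sum_\lambda n_\lambda\theta_\lambda\neq0$, with $n_\lambda\in\oC$ and all $\lambda$ in one coset $\lambda_0+Q$. For $\mu\in\lambda_0-\rho+Q$, set $\widehat c_{\Theta,\mu}=\sum_\lambda n_\lambda\widehat c_{\lambda,\mu}$.
\begin{enumerate}
\item[(a)] For every such $\mu$ and every $\tau$, some Taylor coefficient of $\widehat c_{\Theta,\mu}$ in $\xi$ has depth exactly~$\ell$.
\item[(b)] Let $\Theta/R$ be a principal admissible character with $u\geq2$, and let $\tau$ lie outside a certain discrete set. Then $\widehat c_{\Theta,\mu}(\tau,w,0)$ has depth exactly $\ell$ for all $\mu$ outside a subset of density at most $C_\g/|N|$, where $C_\g$ depends only on $\g$.
\end{enumerate}
\end{thm}

\subsubsection*{Plan of the paper}
In Sec.~\ref{sec:compl}, we identify \eqref{Jw} with a regularized integral. Theorems~\bref{thm:main} and~\bref{thm:sl2} are proved in Sec.~\ref{sec:mod}, and Theorem~\bref{thm:depth} in Sec.~\ref{sec:depth}. Appendix~\ref{app:theta} lists the known formulas that we use, and Appendix~\ref{app:reg} constructs the regularized integral.

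\section{The completion as an integral}\label{sec:compl}
In this section, $V$ denotes any rational subspace, $\ell$ its dimension, and $L$ a lattice of periods of $\phi\in\hM(V)$. We replace $\xi$ with its projection onto $V_\oC$.

\subsection{The Gaussian average}
Let
\[
G(y)=\sigma^{\ell/2}\exp\Bigl(-\pi\sigma\bigl(y+\tfrac\xi{ks}\bigr)^2\Bigr).
\]
Because $G(y+a)=G(y)\,\ee\bigl(\frac k2a^2s+a\cdot(ksy+\xi)\bigr)$, we have
\begin{equation}\label{shift}
\bigl((\T_{-a}\phi)\,G\bigr)(x,y+a)=(\phi G)(x,y)\,\ee\bigl(-\tfrac k2a^2w-ka\cdot(x+wy)\bigr),\qquad a\in V.
\end{equation}
Choose $\chi\in C_c^\infty(V\times V)$ whose translates by $L\times L$ sum to $1$. With $I_t$ the regularized integral of Appendix~\ref{app:reg}, and $U$ equal to $\phi G$ times a polynomial in $y$, we set
\begin{equation}\label{avg}
\langle U\rangle_t=\frac1{\vol(V/L)}\sum_{a\in L}I_t\bigl(\chi(x,y)\,U(x,y+a)\bigr),
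\qquad \hJ_w(\phi)=\langle\phi G\rangle_{1/s}.
\end{equation}
The exponential in \eqref{shift} has Gaussian decay in $a$, since $k\Im w<0$. The series therefore converges absolutely and locally uniformly, and $\hJ_w(\phi)$ is holomorphic in $w$. Inserting a second partition of unity and using the translation invariance of $I_t$ shows that $\langle U\rangle_t$ is independent of $\chi$ and is unchanged when $L$ is replaced with a sublattice.

We write the polar hyperplanes as $H=\{l_H=0\}$, with $l_H=\gamma\cdot z-b-a\tau$, and abbreviate $\sum_H'=\sum_\gamma\sum_{a\in\oR}\frac1B\sum_{0\leq b<B}$. Lemma~\bref{lem:reg} gives
\begin{equation}\label{global}
\begin{aligned}
\langle\bar D_vU\rangle_t&=2i\pi\sum\nolimits'_H(\gamma\cdot v)\langle\res_HU\rangle_t,\\
\dd_t\langle U\rangle_t&=2i\pi\sum\nolimits'_H\langle\res_H(l_HU)\rangle_t,
\end{aligned}
\end{equation}
where the averages on the right are taken in $\gamma^\perp$. Indeed, $U$ is a rapidly convergent sum of periodizations in $x$ of compactly supported functions, and the lemma applies to each of these. The normalization for a given $\gamma$ is found by passing to the sublattice $\oZ B\gamma\oplus(L\cap\gamma^\perp)$, whose covolume is $B$ times that of $L\cap\gamma^\perp$.

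\begin{Lemma}\label{lem:limit}
$\hJ_w(\phi)\to J(\phi)$ as $w\to-i\varepsilon\infty$ along a vertical line.
\end{Lemma}
\begin{proof}
In this limit, $\Re\sigma\to+\infty$ with $\Im\sigma$ fixed, and $t=1/s=O(|\sigma|^{-1})$. Take $\chi=\chi_1(x)\chi_2(y)$, with $\chi_2\geq0$ equal to $1$ near $0$. There is then $\delta>0$ such that $|y+a|\geq\delta|a|$ on the support of $\chi$ for all $a\in L$. For $a\neq0$, the integrand in \eqref{avg} is $\chi\phi$ times a smooth function whose derivatives, up to any fixed order, are $O\bigl(|\sigma|^Ce^{(C-\pi\delta^2\Re\sigma)a^2}\bigr)$. The sum of these terms tends to zero.

For $a=0$, write $\chi\phi$ as a sum of simple fractions, apply \eqref{It}, and expand the operators $\nabla$ in powers of $t$. Since $G$ does not depend on $x$, the coefficient of $t^j$ contains at most $j$ derivatives of $G$, and these are $O\bigl(|\sigma|^{(\ell+j)/2}e^{-|\sigma|y^2}\bigr)$. The integral of $|l_1\cdots l_r|^{-1}$ over a bounded set of $x$ is $O\bigl(\prod_i(1+|\log|\gamma_i\cdot y-a_i||)\bigr)$. Hence the term with $t^j$ is $O(|\sigma|^{-j/2}\log^\ell|\sigma|)$, and only $j=0$ survives.

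By Lemma~\bref{lem:reg}(i), the $j=0$ term is $\int dy\,\chi_2(y)G(y)\CT_y\phi$. Near $y=0$, the function $\CT_y\phi$ is constant on each of finitely many cones. Rescaling $y$ by $|\sigma|^{-1/2}$ gives the limit $J(\phi)$.
\end{proof}

\begin{Lemma}\label{lem:anomaly}
We have the anomaly equation
\[
\dd_w\hJ_w(\phi)=\sum_\gamma\sum_{a\bmod A}\Res_\zeta\,\varpi_a(w,X)\,\hJ_w(\phi_{\gamma a}).
\]
\end{Lemma}
\begin{proof}
Direct differentiation gives
\[
\dd_wG=\operatorname{div}_y(FG),\qquad F=-\frac1{2s}\Bigl(y-\frac\xi{ks}\Bigr).
\]
The operators $\bar D_v$ annihilate $\phi$, so $\phi\,\dd_wG=\sum_i\bar D_{v_i}\bigl((v_i\cdot F)\phi G\bigr)$ for an orthonormal basis $(v_i)$. Also, $t=1/s$ has $\dd_wt=s^{-2}$. By~\eqref{global},
\[
\dd_w\hJ_w(\phi)=2i\pi\sum\nolimits'_H\bigl\langle\res_H\bigl((\gamma\cdot F+s^{-2}l_H)\phi G\bigr)\bigr\rangle_{1/s}.
\]
We have $\nabla_\gamma z=\gamma$ and $\nabla_\gamma y=\gamma/s$. Therefore $\res_H$ amounts to substituting $l_H=\zeta$ and $\gamma\cdot y=a+\zeta/s$ and taking the coefficient of $\zeta^{-1}$. Under this substitution,
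\[
\gamma\cdot F+s^{-2}l_H=\frac1{2s}\Bigl(\frac Xs-a\Bigr),
\]
and $G$ becomes the Gaussian of $\gamma^\perp$ times $\sqrt\sigma\,e^{-\pi\sigma(a+X/s)^2}$. The product of the two scalar factors is
\begin{equation}\label{erf}
\ee\bigl(\tfrac k2a^2\tau+kaX\bigr)\,\omega_a(w,X)=\dd_w\int_0^{\sqrt\sigma(a+X/s)}e^{-\pi v^2}dv.
\end{equation}
Comparing with \eqref{part} and grouping the $a$ modulo $A$ gives the result.
\end{proof}

\begin{Lemma}\label{lem:equal}
The integrals in \eqref{Jw} converge, including at $w=0$ \textup(with $\Re\tau\neq0$ if $k<0$\textup), and $\hJ_w(\phi)=J_w(\phi)$.
\end{Lemma}
\begin{proof}
As $w\to\infty$, we have $\omega_0=O(|w|^{-3/2})$, and the other terms of $\varpi_a$ decay exponentially. As $w\to0$ vertically, Poisson summation over $a'\in a+A\oZ$ gives
\[
\sum_{a'}\ee(-\tfrac k2a'^2w)=O(|w|^{-1/2}),\qquad \sum_{a'}a'\,\ee(-\tfrac k2a'^2w)=O(1).
\]
Thus $\varpi_a$ is absolutely integrable at both ends, locally uniformly in $X$. Integrating \bref{lem:anomaly} with the initial condition \bref{lem:limit} gives \eqref{Jw} by induction on $\ell$.
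\end{proof}

\section{Modular transformations}\label{sec:mod}
Let $\phi$ belong to the space $\hM(V)$ with parameters $(-\frac1\tau,\frac\xi\tau)$, with periods $L$. Then
\[
\phi^S(z)=\ee\Bigl(-\frac{(kz+\xi)^2}{2k\tau}\Bigr)\phi\Bigl(\frac z\tau\Bigr)
\]
belongs to $\hM(V)$ with parameters $(\tau,\xi)$ and has the same periods. In the next lemma, $V$ may again be any rational subspace.

\begin{Lemma}\label{lem:S}
For $\mu\in L^*$, the value $J_w(\T_{-\mu/k}\phi)$ depends only on $\mu$ modulo $kL$. With the branch conventions of~\bref{thm:main},
\[
J_{-1/w}(\T_{-\mu/k}\phi)=\frac{(-i\varepsilon\tau)^{-\ell/2}}{\sqrt{|L^*/kL|}}
\sum_{\mu'\in L^*/kL}\ee\Bigl(\frac{\mu\cdot\mu'}k\Bigr)J_w(\T_{-\mu'/k}\phi^S),
\]
where the left-hand side is formed with the parameters $(-\frac1\tau,\frac\xi\tau)$.
\end{Lemma}
\begin{proof}
Set $\tilde z=x+wy$. Translate $\chi$ by $\mu/k$ in the $y$ direction and use \eqref{shift} and \bref{lem:equal}. For every $\psi\in\hM(V)$ with periods $L$, this gives
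\begin{equation}\label{pairing}
J_w(\T_{-\mu/k}\psi)=\frac{I_{1/s}(\chi\,\psi\,G\,\vartheta_\mu)}{\vol(V/L)},\qquad
\vartheta_\mu=\sum_{\nu\in\mu+kL}\ee\Bigl(-\frac{\nu^2w}{2k}-\nu\cdot\tilde z\Bigr).
\end{equation}
The first claim follows. The function $\psi G\vartheta_\mu$ is $L\times L$-periodic, so any choice of $\chi$ can be used in~\eqref{pairing}.

Mark with a prime the quantities formed with $(-\frac1\tau,-\frac1w,\frac\xi\tau)$, and put $(x',y')=(y,-x)$. This substitution preserves the measure and $L\times L$, and
\[
z'=\frac z\tau,\qquad\tilde z'=\frac{\tilde z}w,\qquad s'=\frac s{\tau w}.
\]
At $t=1/s$, the vector field $\nabla_v$ is determined by $\nabla_vz=v$ and $\nabla_v\tilde z=0$. Hence $\nabla'_v=\tau\nabla_v$. The linear forms defining the poles are divided by $\tau$, so \eqref{It} shows that $I'_{1/s'}=I_{1/s}$.

With $Z=kz+\xi$ and $\tilde Z=k\tilde z$, we have $G=\sigma^{\ell/2}\ee\bigl((Z-\tilde Z)^2/2ks\bigr)$ and
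\[
\frac{(Z/\tau-\tilde Z/w)^2}{s'}=\frac{(Z-\tilde Z)^2}s-\frac{Z^2}\tau+\frac{\tilde Z^2}w.
\]
Formula \eqref{thetaS} at level $-k$ gives
\[
\vartheta'_\mu=\frac{(i\varepsilon w)^{\ell/2}}{\sqrt{|L^*/kL|}}\,\ee\Bigl(-\frac{\tilde Z^2}{2kw}\Bigr)\sum_{\mu'}\ee\Bigl(\frac{\mu\cdot\mu'}k\Bigr)\vartheta_{\mu'}.
\]
Multiplying, we obtain
\[
\phi(z')\,G'\vartheta'_\mu=\frac{\jmath^{\,\ell}}{\sqrt{|L^*/kL|}}\sum_{\mu'}\ee\Bigl(\frac{\mu\cdot\mu'}k\Bigr)\phi^S(z)\,G\,\vartheta_{\mu'},
\qquad \jmath=\frac{\sqrt{\sigma'}\sqrt{i\varepsilon w}}{\sqrt\sigma}.
\]
Here $\jmath^2=(-i\varepsilon\tau)^{-1}$. The factor $\jmath$ is continuous in $w$ on the whole half-plane if $k>0$, and on the imaginary half-axis if $k<0$ and $\Re\tau\neq0$. Letting $w\to-i\varepsilon\infty$ shows that $\jmath=(-i\varepsilon\tau)^{-1/2}$ there. It remains to apply~\eqref{pairing}.
\end{proof}

\subsection{Proof of \bref{thm:main}}
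By \eqref{thetaS}, \eqref{RS}, and the identity
\[
\kappa\bigl(z+\tfrac\xi\kappa\bigr)^2-h^\vee z^2=\frac{(kz+\xi)^2}k-\frac{h^\vee\xi^2}{k\kappa},
\]
we have
\begin{equation}\label{phiS}
\phi_\lambda^S=\frac{i^{|\Delta_+|}}{\sqrt{|L^*/\kappa L|}}\,\ee\Bigl(-\frac{h^\vee\xi^2}{2k\kappa\tau}\Bigr)
\sum_{\lambda'\in L^*/\kappa L}\ee\Bigl(-\frac{\lambda\cdot\lambda'}\kappa\Bigr)\phi_{\lambda'}.
\end{equation}
Lemma~\bref{lem:S} now gives the periodicity and \eqref{S}. Letting $w\to0$ along the imaginary axis gives \eqref{S0}, by \bref{lem:limit} and \bref{lem:equal}.

Finally, the substitution $(\tau,w,x)\mapsto(\tau+1,w+1,x-y)$ preserves $z$, $\tilde z$, $G$, and $I_{1/s}$. It multiplies $\phi_\lambda\vartheta_\mu$ by the phase in \eqref{T}, so \eqref{T} follows from \eqref{pairing}.\qed

\subsection{The lower-rank terms}\label{sec:closing}
The functions $J(\phi_{\gamma_1a_1\dots\gamma_ja_j})$ in \eqref{Jw} take the place of the $(p,1)$-model characters in~\cite{S}. They also account for $c_{\lambda,\mu}-c^\circ_{\lambda,\mu}$. At a generic point $y=y'+a\gamma$ of a wall, Cauchy's theorem gives
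\[
\CT_{y-0\gamma}\phi-\CT_{y+0\gamma}\phi=\Res_\zeta\,\ee\bigl(-\tfrac k2a^2\tau-kaX\bigr)\CT_{y'}\phi_{\gamma a}.
\]
By induction on the rank, $c_{\lambda,\mu}-c^\circ_{\lambda,\mu}$ is therefore a finite linear combination of coefficients of the $J(\phi_{\gamma_1a_1\dots\gamma_ja_j})$, $j\geq1$, multiplied by factors $q^{-kv^2/2}\ee(-v\cdot\xi)$.

These coefficients are in turn transformed by~\bref{lem:S}. The iterated principal parts are linear combinations of those of the translates $\phi_\lambda^{[a,b]}(z)=(\T_a\phi_\lambda)(z+b)$, with $a,b\in\frac1nL$ for a fixed $n$. Up to roots of unity there are finitely many such translates, and expanding the definitions gives
\[
(\phi^{[a,b]})^S=\ee(k\,a\cdot b)\,(\phi^S)^{[b,-a]}.
\]
Put $z=z'+\sum_i\zeta_i\gamma_i$. The exponential defining $\phi^S$ splits into the corresponding exponential for $z'$ and $\prod_i\ee(-kX_i^2/2\tau)$. Comparing principal parts and using \eqref{phiS} then expresses the $S$-transform of each coefficient through the same finite set of coefficients, with elementary factors. Thus the transformation law closes on finitely many $q$-series.

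\subsection{Proof of \bref{thm:sl2}}
We integrate over a period parallelogram, in the classical manner for Mordell integrals. In the scalar notation of~\bref{sec:sl2}, let $\phi_r(z)=\theta_r(\tau,z+\xi/\kappa)/\Omega(\tau,z)$ and $z_1=\frac12(\tau-1)$.

\subsubsection{}
By \eqref{inverse}, $-E_{n,r}/\eta$ is the mean value of
\[
f_{n,r}(z)=q^{-\frac{n^2}{4k}}\,\ee\bigl(-\tfrac n2(z+\tfrac\xi k)\bigr)\phi_r(z)
\]
over any horizontal segment of length $2u$ in the strip $0<\Im z<\Im\tau$. Apply this at $(-\frac1\tau,\frac\xi\tau)$ to the segment from $z_1/\tau-2u$ to $z_1/\tau$, and use \eqref{phiS}. With
\[
Y_{n,r}=\frac{\eta(\tau)}{u\sqrt{-i\tau}}\int_{z_1-2u\tau}^{z_1}dz\,\phi_r(z)\,e^{\frac{i\pi(kz+\xi+n)^2}{2k\tau}},
\]
we obtain
\[
E_{-n,r'}\bigl(-\tfrac1\tau,\tfrac\xi\tau\bigr)=-\frac{e^{-\frac{i\pi\xi^2}{k\kappa\tau}}}{2\sqrt{2pu}}\sum_{0\leq r<2p}e^{-\frac{i\pi rr'}\kappa}\,Y_{n,r}.
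\]
Inverting the finite Fourier transform gives
\begin{equation}\label{Y}
Y_{n,r}=-\frac{2e^{\frac{i\pi\xi^2}{k\kappa\tau}}}{\sqrt{2pu}}\sum_{0\leq r'<2p}e^{\frac{i\pi rr'}\kappa}E_{-n,r'}\bigl(-\tfrac1\tau,\tfrac\xi\tau\bigr).
\end{equation}

\subsubsection{}
The functions $F_r(z)=\phi_r(z)\,e^{i\pi(kz+\xi)^2/2k\tau}$ satisfy $F_r(z-\tau)=-F_{r-\kappa}(z)$, and hence have period $2u\tau$. Let
\[
W(z)=F_r(z)\,\Phi\bigl(2ku^2\tau,\,u(kz+\xi+m\tau)\bigr).
\]
The function $f_{m,r}$ has period $1$ because $m-r$ is odd, and $z\mapsto z+1$ shifts the second argument of $\Phi$ by $N$. Equations \eqref{Phidiff} therefore give
\begin{align*}
W(z-2u\tau)-W(z)&=f_{m,r}(z),\\
W(z+1)-W(z)&=\frac{i\,\phi_r(z)}{u\sqrt{-2ik\tau}}\sum_{0\leq n<k}e^{\frac{i\pi mn}k}\,e^{\frac{i\pi(kz+\xi+n)^2}{2k\tau}}.
\end{align*}
Integrating over the parallelogram with vertices $z_1-2u\tau$, $z_1-2u\tau+1$, $z_1+1$, $z_1$, we find
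\[
E_{m,r}+\eta\oint W\,dz=\frac i{\sqrt{2k}}\sum_{0\leq n<k}e^{\frac{i\pi mn}k}\,Y_{n,r}.
\]
The poles inside are $z=-a\tau$ with $a=0,\dots,2u-1$. We have $F_r(z-a\tau)=(-1)^aF_{r-a\kappa}(z)$ and $\Omega\sim2i\pi\eta^3z$ as $z\to0$. By the residue theorem, the left-hand side is thus $\mathsf E_{m,r}(\tau,\xi)$. Substitute \eqref{Y} and then replace $(\tau,\xi)$ with $(-\frac1\tau,\frac\xi\tau)$. This gives the formula in the theorem.\qed

\section{The depth}\label{sec:depth}
We prove \bref{thm:depth} by applying linear functionals to the longest iterated integrals in~\eqref{Jw}. Throughout, $\phi=\T_{-\mu/k}\sum_\lambda n_\lambda\phi_\lambda$. This function is $Q^*$-periodic, because $\lambda-\rho-\mu\in Q$.

\subsection{A criterion}
Let $\dd=d/d\sigma$. We use the following result of \cite[Theorem~1]{DDMS}. Let $K$ be a differential subfield of a commutative differential $\oC$-algebra with constants $\oC$. If a family of elements of $K$ is $\oC$-linearly independent modulo $\dd K$, then the iterated integrals of all words in this family are linearly independent over $K$.

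An iterated integral with a letter in $\dd K$ is shortened by integration by parts, and changing the integration constants adds only shorter integrals. Consequently, a $\oC$-linear combination of $\ell$-fold integrals $\int f_1\cdots\int f_\ell$ has depth $\ell$ whenever the corresponding combination of the $f_1\otimes\dots\otimes f_\ell$ is nonzero in $(K/\dd K)^{\otimes\ell}$.

\subsubsection{}
The Taylor coefficients of the $\varpi_a$ lie in $K_1=K_0[\sigma^{\pm1/2}]$. We claim that $K_1\cap\dd K=\dd K_1$. The field $K_0$ is algebraically closed, and $\sqrt\sigma$ is transcendental over it because the elements of $K_0$ are periodic. Suppose that $f\in K$, as a rational function of $\sqrt\sigma$, has a pole at some nonzero $c\in K_0$. The value of $\dd(\sqrt\sigma-c)$ at $\sqrt\sigma=c$ is $(1-\dd(c^2))/2c$. It is nonzero, since a derivative in $K_0$ has no constant term. Hence $\dd f$ also has a pole at $c$, and the claim follows.

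For $a>0$ with $a^2\in\oQ$, define a functional $\Pi_a$ on $K_1$ termwise by
\[
\Pi_a\bigl(\sigma^{j-1}e^{-\pi a^2\sigma}\bigr)=\Gamma(j)\,(\pi a^2)^{-j},\qquad j\in\oZ+\tfrac12,
\]
and by zero on all other monomials. It vanishes on $\dd K_1$, and so extends to $K/\dd K$.

The Taylor coefficients of positive degree in $X$ of the integral in \eqref{erf} belong to $K_1$. At $X=0$, its $\sigma$-derivative is $\frac a2\sigma^{-1/2}e^{-\pi a^2\sigma}$. Therefore, coefficientwise in $X$,
\[
\Pi_a\Bigl(\omega_{\pm a}\frac{dw}{d\sigma}\Bigr)=\pm\tfrac12\,\ee\bigl(-\tfrac k2a^2\tau\mp kaX\bigr),
\]
and $\Pi_a$ vanishes on the other $\omega_{a'}\,dw/d\sigma$.

\subsubsection{}
Apply $\Pi_{a_1}\otimes\dots\otimes\Pi_{a_\ell}$ to the $j=\ell$ terms of \eqref{Jw}. The exponentials just found cancel those in \eqref{part}, and a minus sign is absorbed by reversing $\gamma_i$. The result is $(i\pi)^\ell/\vol(V/L)$ times
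\begin{equation}\label{Sigma}
\begin{gathered}
\Sigma=\sum_{\boldsymbol\gamma}P_{\boldsymbol\gamma}\Bigl(\sum_ia_i\gamma_i\Bigr),\\
P_{\boldsymbol\gamma}(v)=\sum_{x_0\in V/L}\Res_{\zeta_\ell}\cdots\Res_{\zeta_1}\phi(x_0+\tau v+\zeta),
\qquad\zeta=\sum_i\zeta_i\gamma_i.
\end{gathered}
\end{equation}
Here $\boldsymbol\gamma$ ranges over the finitely many orthonormal frames for which every $\{\gamma_1,\dots,\gamma_i\}^\perp$ is an intersection of root hyperplanes. Thus, \emph{if a Taylor coefficient of $\Sigma$ in $\xi$ is nonzero, the same coefficient of $\widehat c_{\Theta,\mu}$ has depth~$\ell$.}

Let $M$ be the lattice generated by $Q$ and the vertices of all alcoves; it contains $Q^*$. A residue in \eqref{Sigma} vanishes unless $\ell$ independent polar hyperplanes meet at the point. This requires $x_0\in M$ and $v-\mu/k\in M$. If $v_1\in L$ and $kv_1\in M^*$, quasiperiodicity gives, for any $v_0\in V$,
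\begin{equation}\label{Pshift}
P_{\boldsymbol\gamma}(v_0+v_1)=q^{-\frac k2v_1^2-kv_0\cdot v_1}\,\ee(-v_1\cdot\xi)\,p_{\boldsymbol\gamma,v_0}(v_1),
\end{equation}
where
\[
p_{\boldsymbol\gamma,v_0}(v_1)=\sum_{x_0\in M/L}\Res_{\zeta_\ell}\cdots\Res_{\zeta_1}\ee(-kv_1\cdot\zeta)\,\phi(x_0+\tau v_0+\zeta)
\]
is a polynomial in $v_1$.

\begin{Lemma}\label{lem:nonzero}
Let $\Delta'\subset\Delta_+$ generate $Q$. Suppose that $\phi(z+\tau v_0)\prod_{\alpha\in\Delta'}(1-\ee(\alpha\cdot z))$ is holomorphic near the real subspace $V$ and nonzero at $z=0$. Then $p_{\boldsymbol\gamma,v_0}\neq0$ for a frame $\boldsymbol\gamma$ depending only on $\Delta'$. Its leading homogeneous part also depends only on $\Delta'$, up to a nonzero factor.
\end{Lemma}
\begin{proof}
The contribution of $x_0$ has degree at most $\#\{\alpha\in\Delta':\alpha\cdot x_0\in\oZ\}-\ell$. Hence only the $x_0\in Q^*$ contribute in degree $|\Delta'|-\ell$, and they contribute equally by periodicity. The part of this degree is therefore a nonzero multiple of
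\[
\Res_{\zeta_\ell}\cdots\Res_{\zeta_1}\frac{\ee(-kv_1\cdot\zeta)}{\prod_{\alpha\in\Delta'}\alpha\cdot\zeta}.
\]
Choose a basis $\beta_1,\dots,\beta_\ell$ of $V$ in $\Delta'$, and let $\boldsymbol\gamma$ be its Gram--Schmidt frame. Differentiating in $v_1$ along the other roots of $\Delta'$ removes them from the denominator. What remains is a nonzero multiple of $1/\prod_i\beta_i\cdot\gamma_i$.
\end{proof}

\subsection{Proof of \bref{thm:depth}}
Suppose that the lemma applies with $v_0=y_0+\mu/k$ for some $y_0\in Q^*$, and let $\boldsymbol\gamma$ be the frame it provides. Write the frames in \eqref{Sigma} as $g\boldsymbol\gamma$, with $g$ in a finite set of isometries. Choose a rational $v_1$ with all $\gamma_i\cdot v_1>0$ such that
\begin{itemize}
\item[--] the leading part of $p_{\boldsymbol\gamma,v_0}$ is nonzero at $v_1$;
\item[--] $gv_1\neq v_1$ for $g\neq1$;
\item[--] $gv_1$ is irrational whenever $g$ does not preserve $\oQ L$.
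\end{itemize}
These conditions exclude only a hypersurface and finitely many proper subspaces. After multiplying $v_1$ by a positive integer, we may also assume that $gv_1\in L$ and $kgv_1\in M^*$ for all rational $g$.

Take $a_i=\gamma_i\cdot(v_0+nv_1)$ with $n$ a large integer. These numbers are positive and have rational squares. An irrational $g$ contributes to $\Sigma$ for at most one $n$. By \eqref{Pshift}, for all large $n$ the sum $\Sigma$ is a power of $q$ times
\begin{equation}\label{exp}
\sum_{g\text{ rational}}\ee(-n\,gv_1\cdot\xi)\;p_{g\boldsymbol\gamma,gv_0}(n\,gv_1),
\end{equation}
and the polynomial in $n$ with $g=1$ is nonzero.

\subsubsection{Part \textup{(a)}}
The $\theta_\lambda(\tau,\cdot)$ with $\lambda\in L^*/\kappa L$ are linearly independent, so $\Theta(\tau,\xi/\kappa)\neq0$ for generic $\xi$. For such $\xi$, the lemma applies with $y_0=0$ and $\Delta'=\Delta_+$, and $v_1$ can be chosen independently of $\xi$. For generic $\xi$, we also have $\ee(gv_1\cdot\xi)\neq\ee(v_1\cdot\xi)$ for $g\neq1$. The exponential polynomial \eqref{exp} is then nonzero for infinitely many $n$. For a large such $n$, the entire function $\Sigma$ of $\xi$ has a nonzero Taylor coefficient.

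\subsubsection{Part \textup{(b)}}
Now $\xi=0$. The integral real roots of a principal admissible weight are the $\alpha+n\delta$ with $n\equiv\alpha\cdot\beta\bmod u$, for some $\beta\in Q^*$. The character formula of~\cite{KW} states that $\Theta=\sum\pm q^{\nu^2/2\kappa}\ee(\nu\cdot z)$ is an alternating sum in which $-\nu/\kappa$ runs over a free orbit of the group generated by the reflections in the corresponding walls $\alpha\cdot y=n$. Moreover, $\alpha^\vee\cdot(\nu+\kappa y)\in\oZ$ for $y$ on such a wall.

Let $\omega^\vee$ be the fundamental coweight dual to a simple root $\alpha_1$, and set
\[
y_0=\beta+\omega^\vee,\qquad\Delta'=\{\alpha\in\Delta_+:\alpha\cdot\omega^\vee\notin u\oZ\}.
\]
Since $u\geq2$, the set $\Delta'$ contains the sum of the simple roots along any path from $\alpha_1$ in the Dynkin diagram. So it generates $Q$.

The integral walls through $y_0$ are those of the root system $\Delta_0=\pm(\Delta_+\setminus\Delta')$. Up to a nonvanishing factor,
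\[
\Theta(\tau,z+\tau y_0)=\sum\pm q^{(\nu+\kappa y_0)^2/2\kappa}\,\ee\bigl((\nu+\kappa y_0)\cdot z\bigr).
\]
This is a sum of Weyl numerators for $\Delta_0$, and hence is divisible by the Weyl denominator of $\Delta_0$. The points of a free orbit nearest to $y_0$ form one orbit of the stabilizer of $y_0$. The lowest power of $q$ thus carries a single Weyl numerator, with a regular weight. By the Weyl dimension formula, the quotient at $z=0$ is a nonzero $q$-series. The lemma therefore applies for all $\mu$, provided that $\tau$ is not a zero of this series.

A term with $g\neq1$ in \eqref{exp} vanishes unless $gv_0-\mu/k\in M$, which implies
\[
u(g-1)\mu\in N(M+gM).
\]
The $\mu\in\lambda_0-\rho+Q$ satisfying this form at most one coset of a subgroup $Q_g\subset Q$. Choose a root $\alpha$ with $g\alpha\neq\alpha$, and write $(g-1)\alpha$ as $d_g>0$ times a primitive vector of the lattice $M+gM$. Then $m\alpha\in Q_g$ forces $N\mid md_g$, so $[Q:Q_g]\geq|N|/d_g$. Outside a set of $\mu$ of density at most $\sum_gd_g/|N|$, only $g=1$ remains in \eqref{exp}, and $\Sigma\neq0$ for large $n$. We take $C_\g$ to be the maximum of $\sum_gd_g$ over the finitely many choices of $\boldsymbol\gamma$.\qed

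\section{Conclusions}
The $\Phi$ terms in the $\widehat{s\ell}(2)$ formulas are the first step of a recursion over the polar hyperplanes of the character. Each step contributes one integral of a unary theta function and lowers the rank by one. After completion, the matrix of the $S$-transformation has the Kac--Peterson form at every nonzero rational level $k>-h^\vee$, and the orders are mixed only by a Gaussian in $\xi$.

Our results do not determine the depth of each individual Taylor coefficient. In particular, \bref{thm:depth}(b) gives no information when $|N|\leq C_\g$. It remains open whether every nonintegrable admissible module has an ordinary string function whose completion has depth $\ell$.

\appendix
\section{Theta functions and the $\Phi$ function}\label{app:theta}
With $\Omega(\tau,z)=\sum_{n\in\oZ}(-1)^nq^{\frac12(n+\frac12)^2}\ee\bigl((n+\frac12)z\bigr)$, the Weyl--Kac denominator is
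\begin{equation}\label{R}
R(\tau,z)=\eta(\tau)^{\ell-|\Delta_+|}\prod_{\alpha\in\Delta_+}\Omega(\tau,\alpha\cdot z).
\end{equation}
We have $\eta(-\frac1\tau)=\sqrt{-i\tau}\,\eta(\tau)$ and~\cite{KP}
\begin{align}
R\bigl(-\tfrac1\tau,\tfrac z\tau\bigr)&=(-i)^{|\Delta_+|}(-i\tau)^{\ell/2}\,\ee\Bigl(\frac{h^\vee z^2}{2\tau}\Bigr)R(\tau,z),\label{RS}\\
\theta_\lambda\bigl(-\tfrac1\tau,\tfrac z\tau\bigr)&=\frac{(-i\tau\sgn\kappa)^{\ell/2}}{\sqrt{|L^*/\kappa L|}}\,\ee\Bigl(\frac{\kappa z^2}{2\tau}\Bigr)
\sum_{\lambda'\in L^*/\kappa L}\ee\Bigl(-\frac{\lambda\cdot\lambda'}\kappa\Bigr)\theta_{\lambda'}(\tau,z).\label{thetaS}
\end{align}
Formula \eqref{thetaS} is Poisson summation. It holds for either sign of the level $\kappa$, provided that $\kappa\Im\tau>0$. For $0<\Im z<\Im\tau$, we also have~\cite{KP,SW}
\begin{equation}\label{inverse}
\frac1{\Omega(\tau,z)}=-\frac1{\eta^3}\sum_{m\in2\oZ+1}\sum_{j\geq1}(-1)^{j+1}q^{\frac12j(j-m)}\,\ee\bigl(\tfrac{mz}2\bigr).
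\end{equation}
The function \eqref{Phi} is entire in $\zeta$ and satisfies (see \cite{STT} and \cite[Appendix~B]{S})
\begin{equation}\label{Phidiff}
\begin{gathered}
\Phi(\tau,\zeta-\tau)-\Phi(\tau,\zeta)=e^{-i\pi\zeta^2/\tau},\\
e^{i\pi(\zeta+1)^2/\tau}\Phi(\tau,\zeta+1)-e^{i\pi\zeta^2/\tau}\Phi(\tau,\zeta)=\frac i{\sqrt{-i\tau}}\,e^{i\pi\zeta^2/\tau}.
\end{gathered}
\end{equation}

\section{The regularized integral}\label{app:reg}
\subsection{Definition}
We consider functions $U=\psi/\prod_il_i$, where $\psi\in C_c^\infty(V\times V)$ and $l_i=\gamma_i\cdot z-b_i-a_i\tau$, with real unit vectors $\gamma_i$ and real $a_i,b_i$. Factors may be repeated, and $U$ is regarded as a function off the hyperplanes $l_i=0$. For $v\in V$ and $t\in\oC$, the commuting operators
\[
\bar D_v=v\cdot(\dd_y-\tau\dd_x),\qquad\nabla_v=v\cdot\dd_x+t\bar D_v
\]
act on such functions pointwise. They satisfy $\bar D_vz=0$ and $\nabla_vz=v$.

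By partial fractions (cf.~\cite{BV}), $U$ is a sum of \emph{simple fractions} $\psi/\prod_{i=1}^rl_i^{m_i+1}$, in which the $\gamma_i$ are linearly independent. For a simple fraction, choose $v_i\in V$ with $v_i\cdot\gamma_j=\delta_{ij}$ and set
\begin{equation}\label{It}
I_t\Bigl(\frac\psi{\prod_il_i^{m_i+1}}\Bigr)=\int_{V\times V}\frac{dx\,dy}{l_1\cdots l_r}\,\Bigl(\prod_{i=1}^r\frac{\nabla_{v_i}^{m_i}}{m_i!}\Bigr)\psi.
\end{equation}
This integral converges absolutely. For a hyperplane $H=\{l_H=0\}$ with unit normal $\gamma$, let
\[
\res_HU=\frac1{m!}\,\nabla_\gamma^m\bigl(l_H^{m+1}U\bigr)\Big|_H,
\]
where $m$ is large enough to clear the pole. The result is independent of $m$, because $\nabla_\gamma l_H=1$. It is a function of the same type on $H\cong\gamma^\perp\times\gamma^\perp$.

\begin{Lemma}\label{lem:reg}
\textup{(i)} Formula \eqref{It} defines a translation-invariant linear functional, polynomial in $t$ and independent of all choices. Moreover, $I_t(\nabla_vU)=0$, and $I_0(U)$ is the iterated integral $\int dy\int dx\,U$.

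\textup{(ii)} With $H$ ranging over the polar hyperplanes of $U$,
\[
I_t(\bar D_vU)=2i\pi\sum_H(\gamma\cdot v)\,I_t(\res_HU),\qquad
\dd_tI_t(U)=2i\pi\sum_HI_t\bigl(\res_H(l_HU)\bigr).
\]
\end{Lemma}
\begin{proof}
(i) First let $t=1/(\tau-w)$ with $w$ \emph{real}. Then $\nabla_v=t\,v\cdot(\dd_y-w\dd_x)$ is tangent to the slices $x+wy=\mathrm{const}$. A slice meets $l_i=0$ only if $\gamma_i\cdot(x+wy)=b_i+wa_i$, so almost every slice avoids the poles. Integrate by parts on each such slice and use Fubini's theorem. This shows that \eqref{It} is the integral of $U$ taken first along the slices and then across them. That iterated integral depends only on $U$, is linear and translation invariant, and vanishes on $\nabla_vU$.

All the assertions about $I_t$ are polynomial identities in $t$. They hold for infinitely many $t$, and hence for all $t$. The same argument with the slices $y=\mathrm{const}$ identifies $I_0$.

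(ii) It suffices to take a simple fraction. We use the Cauchy--Pompeiu formula
\[
\int_{\oR^2}\frac{(\dd_y-\tau\dd_x)f}{x+\tau y}\,dx\,dy=2i\pi f(0).
\]
Apply it in the direction $v_i$, noting that $\gamma_i\cdot v_i=1$ makes the Jacobian equal to $1$. With $H_i=\{l_i=0\}$, this gives
\[
I_t(\bar D_{v_i}U)=2i\pi\,I_t\Bigl(\frac1{m_i!}\nabla_{v_i}^{m_i}\bigl(l_i^{m_i+1}U\bigr)\Big|_{H_i}\Bigr).
\]
The vector $v_i-\gamma_i$ is tangent to $H_i$. By (i) on $H_i$, we may replace $\nabla_{v_i}$ with $\nabla_{\gamma_i}$, and the right-hand side becomes $2i\pi I_t(\res_{H_i}U)$. If $v$ is orthogonal to all the $\gamma_i$, then $I_t(\bar D_vU)=0$. The first formula follows by linearity in $v$.

Finally, differentiating \eqref{It} gives $\dd_tI_t(U)=\sum_{i:\,m_i\geq1}I_t\bigl(\bar D_{v_i}(l_iU)\bigr)$. The second formula then follows from the first.
\end{proof}

\end{document}
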